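\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}{Definition}
\newtheorem{rmk}{Remark}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}

\title{Classifying spaces of twisted loop groups at small primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\sigma$ be an automorphism of a compact, connected Lie group $G$. We determine the exact set of characteristics in which Baird's formula for $H^*(BL_\sigma G)$ holds. For simply connected $G$ we also treat the primes dividing the order of the outer class of $\sigma$. If $G$ is simple and this order is two, then $BL_\sigma G$ and $BLG$ have the same mod $2$ Betti numbers exactly when $G$ is $SU(n)$, $Spin(10)$ or $E_6$. In particular a fundamental class in the sense of Grodal and Lahtinen exists for the involution of $E_6$, but not for that of $Spin(4k+2)$, $k\geq 3$.
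\end{abstract}

\section{Introduction}

For an automorphism $\sigma$ of a compact, connected Lie group $G$, let $L_\sigma G$ be the group of paths $\gamma:[0,1]\to G$ with $\gamma(1)=\sigma(\gamma(0))$. Up to isomorphism this group depends only on the class $[\sigma]\in Out(G)$. For semisimple $G$, Baird \cite{b} embedded $H^*(BL_\sigma G;F)$ in $H^*(BLG^\sigma_0;F)$ and identified it with a ring of Weyl group invariants. He assumed that the characteristic of $F$ divides neither the order of the Weyl group $W$, nor the order $r$ of $[\sigma]$, nor $|\pi_0(G^\sigma)|$. We replace these hypotheses by necessary and sufficient ones, and then study the primes that remain.

The class $[\sigma]$ contains a \emph{pinned} automorphism $\tau$, that is, one preserving a maximal torus $T$, a system of simple roots, and a set of simple root vectors. Put
$$K=G^\tau_0,\qquad \delta=\big|\det(1-\tau\mid \lie t/\lie t^\tau)\big|\in\Z.$$

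\begin{thm}\label{A}
Let $G$ be compact and connected, let $[\sigma]$ have any order, finite or infinite, and let $F$ be a field. The restriction map
$$H^*(BL_\sigma G;F)\cong H^*(BL_\tau G;F)\longrightarrow H^*(BLK;F)$$
is an isomorphism if and only if $\delta\neq0$ in $F$.
\end{thm}

For semisimple $G$, the number $\delta$ is the product of the lengths of the $\tau$-orbits of simple roots, so the condition says that the characteristic does not divide $r$. The next theorem gives the exact range of Baird's formula. As in his proof, the invariants are taken on a maximal torus.

\begin{thm}\label{B}
Let $G\neq1$ be semisimple, let $S$ be a maximal torus of $G_0^\sigma$, let $W_\sigma=N_G(S)/C_G(S)$, and let $F$ have characteristic $p>0$. Restriction is an isomorphism
$$\rho:H^*(BL_\sigma G;F)\longrightarrow H^*(BLS;F)^{W_\sigma}$$
if and only if
\begin{itemize}
\item[(i)] $p$ does not divide $2r$,
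\item[(ii)] $H^*(K;\Z)$ has no $p$-torsion, and
\item[(iii)] if $p=3$, then $K$ has no simple factor of type $A_2$ or $G_2$.
\end{itemize}
In that case $H^*(BL_\sigma G;F)\to H^*(BLG^\sigma_0;F)$ is injective.
\end{thm}

Suppose now that $G$ is simply connected. If $\sigma$ permutes the factors of $G_1^k$ cyclically, then concatenation of paths gives $L_\sigma(G_1^k)\cong L_{\sigma^k}G_1$. So we may assume that $G$ is simple. The cases left open by Theorem \ref{A} are then $p=r=2$ and $p=r=3$. In the first, the natural comparison is with $LG$ rather than $LK$.

\begin{thm}\label{C}
Let $G$ be simple and simply connected and let $r=2$. The following are equivalent.
\begin{itemize}
\item[(a)] $BL_\sigma G$ and $BLG$ have the same mod $2$ Betti numbers.
\item[(b)] $H^*(BL_\sigma G;\F_2)\cong H^*(BLG;\F_2)$ as graded $H^*(BG;\F_2)$-modules.
\item[(c)] In the fibration $G\to BL_\sigma G\to BG$, the top mod $2$ cohomology class of the fibre extends to the total space.
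\item[(d)] $G$ is $SU(n)$, $Spin(10)$ or $E_6$.
\end{itemize}
\end{thm}

The other spin groups are calculated in Theorem \ref{spin}, and triality at the prime $3$ in Proposition \ref{triality}. Thus for every simply connected group, every automorphism and every field, the cohomology is either reduced to that of an untwisted loop group or described by explicit algebra. We do not determine the ring structure in Theorem \ref{C}(b) or Theorem \ref{spin}(b), and at primes dividing $\delta$ we do not treat general groups that are not simply connected.

When $\tau$ has finite order prime to $p$, the isomorphism in Theorem \ref{A} is essentially known. The untwisting theorem of Broto--M{\o}ller \cite{bm} and Grodal--Lahtinen \cite{gl} gives it with a homotopy fixed point $p$-compact group in place of $K$. What we add there is the exact criterion, for all automorphisms. The proof is elementary and adapts an argument of Harris \cite{h}.

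Theorem \ref{C} goes beyond those methods. Condition (c) is the existence of a fundamental class in the sense of \cite{gl}, where (c)$\Rightarrow$(b) is proved. The case of $E_6$ is left open in \cite[Theorem D]{gl}. The involution of $Spin(4k+2)$ acts trivially on $H^*(BG;\F_2)$, so for $k\geq3$ it shows that this necessary condition for (c) is not sufficient. No such example is known in \cite{gl}, and indeed this one requires an exception to be made in their Theorem D; see Remark \ref{conflict}. Our calculation for spin groups starts from Kameko's reduction to a Gysin sequence \cite{k}.

\medskip
\textbf{Notation:} $G_\sigma$ is the manifold $G$ with the action $g\cdot x=gx\sigma(g)^{-1}$, and $G_{Ad}=G_{\mathrm{id}}$. We use throughout the natural equivalence $BL_\sigma G\simeq EG\times_GG_\sigma$ of \cite[\S4]{b}. If $\sigma=Ad_a\circ\tau$, then $x\mapsto xa$ is an isomorphism of $G$-spaces $G_\sigma\to G_\tau$.

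\section{Equivariant fundamental classes}

The fibration $G\to BL_\sigma G\to BG$ is the pullback of the diagonal $BG\to BG\times BG$ along $(1,B\sigma)$. This gives the following standard fact, valid for any coefficient field (compare \cite{kk}).

\begin{lem}\label{trans}
The cohomology suspension $y'\in H^k(G)$ of $y\in H^{k+1}(BG)$ transgresses to $\pm(y-\sigma^*y)$. If $\sigma^*y=y$, then $y'$ extends to $H^k_G(G_\sigma)$.
\end{lem}

In the rest of this section coefficients are in $\F_2$, and manifolds are closed and connected.

\begin{define}
A $G$-manifold $X$ of dimension $d$ has an \emph{equivariant fundamental class} if the generator of $H^d(X)$ extends to $H^d_G(X)$. Equivalently, $\int_X:H^d_G(X)\to H^0(BG)$ is nonzero.
\end{define}

This property is preserved by pulling back the action along a homomorphism.

\begin{lem}\label{formal}
Suppose that the $G$-manifold $Y$ has an equivariant fundamental class. Then so does $X$ in each of the following cases.
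\begin{itemize}
\item[(a)] There is a $G$-map $Y\to X$.
\item[(b)] There is an equivariant fibre bundle $X\to Y$ whose fibre is connected and has top class extending to $H^*_G(X)$.
\item[(c)] $Y=G/J$ and $X=G\times_JX'$, where the $J$-manifold $X'$ has an equivariant fundamental class.
\end{itemize}
\end{lem}

\begin{proof}
In (a) push the class forward. In (b) multiply the two given classes. Part (c) is a case of (b), since $H^*_G(G\times_JX')=H^*_J(X')$.
\end{proof}

The next result is due to Grodal and Lahtinen \cite[Theorems A and B]{gl}. For Lie groups its proof is short.

\begin{prop}\label{module}
If $G_\sigma$ has an equivariant fundamental class $\xi$, then $H^*_G(G_{Ad})\cong H^*_G(G_\sigma)$ as graded $H^*(BG)$-modules.
\end{prop}

\begin{proof}
Multiplication $\mu:G_{Ad}\times G_\sigma\to G_\sigma$ is an equivariant bundle with fibre $G$. The map $\Phi(a)=\mu_!(a\times\xi)$ is $H^*(BG)$-linear of degree zero. It is defined over each pair of subcomplexes of $BG$, and it commutes with restrictions and coboundaries. Over a point it is the identity of $H^*(G)$, so it is an isomorphism over each cell relative to its boundary. Induction over skeleta and the five lemma finish the proof.
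\end{proof}

\section{Comparison for compact, connected $G$}

We recall some properties of a pinned automorphism \cite{st}. The torus $S=T^\tau_0$ is maximal in $K$. Its Lie algebra $\lie s$ contains regular elements of $\lie g$. The Weyl group of $K$ is the centralizer $W^\tau$ of $\tau$ in $W$. If $v$ and $wv$ are regular elements of $\lie s\otimes\C$, then $\tau w\tau^{-1}v=wv$, so $w\in W^\tau$. In particular $N_G(S)/T=W^\tau$.

Let $P\subset H^*(G;\Q)$ be the space of primitive classes, and let $P'$ be the kernel of restriction from $P$ to $K$.

\begin{lem}\label{prim}
The map $H^*(BG;\Q)\to H^*(BK;\Q)$ is onto, and $\det(1-\tau^*\mid P')=\pm\delta$.
\end{lem}

\begin{proof}
We extend scalars to $\C$ and identify $P$ with the indecomposables of $\C[\lie t]^W$. Everything splits into a central and a semisimple part, and the claim is clear for the central part. So let $G$ be semisimple. Then $\tau$ has finite order, and we can choose homogeneous basic invariants $f_i$ that are eigenvectors of $\tau$.

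Following Springer \cite{sp}, note that the differentials of the $f_i$ at a regular point of $\lie s$ form a basis of $\lie t^*$, with the same eigenvalues. Hence exactly $s=\dim\lie s$ of the $f_i$ are fixed by $\tau$, say $f_1,\dots,f_s$. The others vanish on $\lie s$, and their eigenvalues are those of $\tau$ on $(\lie t/\lie s)^*$. The map $(f_1,\dots,f_s):\lie s/W^\tau\to\C^s$ is finite, and it is injective on regular points by the remark above. It is therefore an isomorphism. This proves surjectivity, and shows that the remaining $f_i$ give a basis of $P'$.
\end{proof}

Let $\pi:G\to G/K$ be the projection, and define
\begin{align*}
c&:G/K\to G,& c(gK)&=g\tau(g)^{-1},\\
\mu&:G/K\times K\to G,& \mu(gK,k)&=c(gK)k,\\
f&:G\times_KK_{Ad}\to G_\tau,& f[g,k]&=gk\tau(g)^{-1}.
\end{align*}
All these manifolds are orientable, since $K$ is connected. The map $f$ is equivariant, and its Borel construction is $BLK\to BL_\tau G$.

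\begin{lem}\label{degree}
The maps $\pi c$, $\mu$ and $f$ all have degree $\pm\delta$.
\end{lem}

\begin{proof}
Use rational coefficients. By Lemma \ref{prim}, $H^*(G)\to H^*(K)$ is onto, so $\pi^*$ is injective. Elements of $P'$ are suspensions of classes vanishing on $BK$, so they lie in the image of $\pi^*$. Counting dimensions, this image is $\Lambda P'$. Now $(c\pi)^*=1-\tau^*$ on $P$, and $\pi^*(\pi c)^*=(c\pi)^*\pi^*$. Therefore $\deg(\pi c)=\det(1-\tau^*\mid P')$. The map $\mu$ is a map of principal $K$-bundles covering $\pi c$, so it has the same degree.

Let $q$ and $q'$ be the projections of $G\times K$ onto $G\times_KK$ and $G/K\times K$. The maps $fq$ and $\mu q'$ send $(g,k)$ to $gk\tau(g)^{-1}$ and $g\tau(g)^{-1}k$. They agree on primitive classes, hence on all of $H^*(G)$. Choose $\nu\in H^*(G)$ restricting to the orientation class of $K$. Then $\nu\times1$ integrates to $1$ over $K\times\{1\}$, which is a fibre of both $q$ and $q'$. If $\omega$ is the orientation class of $G$, then
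$$\deg f=\pm\int_{G\times K}(fq)^*\omega\cdot(\nu\times1)=\pm\int_{G\times K}(\mu q')^*\omega\cdot(\nu\times1)=\pm\deg\mu.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Consider the relative Serre spectral sequence of $f$ over the simply connected space $BG$. Its lowest nonzero group survives. So $f$ is an isomorphism on $H^*_G(-;F)$ if and only if it is one on $H^*(-;F)$. In top degree the latter requires $\delta\neq0$ in $F$.

Conversely, suppose $\delta\neq0$ in $F$. By Poincar\'e duality $f^*$ and $(\pi c)^*$ are injective. As $(\pi c)^*$ is an endomorphism of a finite dimensional space, it is bijective. Hence so is $\mu^*$, because $\mu$ is a bundle map over $\pi c$. The Serre spectral sequence of $G\times_KK\to G/K$ now gives
$$\dim H^*(G\times_KK;F)\leq\dim H^*(G/K;F)\cdot\dim H^*(K;F)=\dim H^*(G;F).$$
Thus $f^*$ is bijective.
\end{proof}

\section{Proof of Theorem \ref{B}}

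After conjugating, we may assume that $\sigma=Ad_a\circ\tau$ with $a\in S=T^\tau_0$ (see \cite{des}). The isomorphism $G_\sigma\to G_\tau$ restricts to a translation of $S$, which is $S$-equivariantly homotopic to the identity. So we may take $\sigma=\tau$, and $W_\sigma=W^\tau$ is the Weyl group of the semisimple group $K$.

Let $\Pi=\pi_1(T)$ and $V=\Pi^\tau\otimes F$, and choose coordinates $t_1,\dots,t_s$ on $V$. Then
$$H^*(BLS;F)=F[V]\otimes\Lambda(dt_1,\dots,dt_s)=:\Omega^*$$
is the algebra of polynomial forms on $V$. Write $dt=dt_1\cdots dt_s$, and let $\Delta$ be the product of the $N>0$ positive roots of $K$. For odd $p$ the roots are nonzero mod $p$, since $\langle\alpha,\alpha^\vee\rangle=2$.

\begin{lem}\label{roots}
If $p$ is odd and (iii) holds, then distinct positive roots of $K$ are not proportional mod $p$.
\end{lem}

\begin{proof}
Suppose $\alpha\equiv c\beta$ with $\alpha\neq\pm\beta$. Pairing with the two coroots gives $\langle\alpha,\beta^\vee\rangle\langle\beta,\alpha^\vee\rangle\equiv4$. This product lies in $\{0,1,2,3\}$, so it equals $1$ and $p=3$. After changing a sign we have $\langle\alpha,\beta^\vee\rangle=-1$, and then $\alpha\equiv\beta$. By (iii) the simple factor containing $\alpha$ and $\beta$ has rank at least $3$, and $\{\alpha,\beta\}$ extends to a base of its root system. Some other simple root $\gamma$ is joined to exactly one of them. Then $\langle\alpha-\beta,\gamma^\vee\rangle\in\{\pm1,\pm2\}$, a contradiction.
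\end{proof}

\begin{proof}[Proof of sufficiency]
By Theorem \ref{A} we may replace $BL_\tau G$ by $BLK$. By (ii) and Borel's theorems \cite{bo}, $H^*(BK;F)=F[f_1,\dots,f_s]$, the suspensions of the $f_i$ generate the exterior algebra $H^*(K;F)$, and $F[V]$ is free of rank $|W^\tau|$ over $F[f_1,\dots,f_s]$. Since $p$ is odd, $W^\tau$ acts faithfully on $V$. So $F[V]^{W^\tau}=F[f_1,\dots,f_s]$, by Galois theory and normality.

Pull back $f_i$ by the evaluation map $BLK\times S^1\to BK$ and integrate over the circle, to get a class $\bar f_i$. By Leray--Hirsch, the products of distinct $\bar f_i$ form a basis of $H^*(BLK;F)$ over $H^*(BK;F)$. Moreover $\rho(\bar f_i)=df_i$.

Write $df_1\cdots df_s=D\,dt$, where $D$ has polynomial degree $N$. The equivariant Thom class of the point $1\in K_{Ad}$ restricts to $\pm\Delta\,dt\neq0$. Hence $D$ is a nonzero scalar multiple of $\Delta$. It follows that the products $df_I$ form a basis of the rational forms over $F(V)$, and that $\rho$ is injective.

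Surjectivity now follows by Solomon's argument \cite{so}. An invariant $\omega\in\Omega^*$ can be written $\sum a_I\,df_I$ with $a_I$ invariant rational functions. Multiplying by the complementary product shows that $a_ID$ is an anti-invariant polynomial. It is divisible by every root, hence by $\Delta$, by Lemma \ref{roots}. So $a_I$ is a polynomial in the $f_i$. The last assertion of the theorem holds because $\rho$ factors through $H^*(BLG_0^\sigma;F)$.
\end{proof}

\begin{proof}[Proof of necessity]
Suppose that $\rho$ is an isomorphism. Torsion classes restrict to zero in the torsion-free ring $H^*(BLS;\Z)$, so $H^*(BL_\tau G;\Z)$ has no $p$-torsion. Hence the invariants in $\Omega^*$ are spanned by reductions of integral invariants. An integral anti-invariant polynomial is rationally divisible by $\Delta$. We conclude that
\begin{equation}\label{anti}
F[V]\text{ contains no nonzero anti-invariant of degree less than }N.
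\end{equation}
For $p=2$ the constant $1$ violates (\ref{anti}), so $p$ is odd.

Let $\Pi_\tau=\Pi/(1-\tau)\Pi$. Suppose it has $p$-torsion. Then the elementary abelian $p$-group $(\Pi/p)^\tau\subset T^\tau\subset L_\tau G$ has rank greater than $s$. Its cohomology is a finite module over $H^*(BG;F)$, hence over $H^*(BL_\tau G;F)$. This is impossible, since the Poincar\'e series of $\Omega^*$ has a pole of order only $s$ at $1$. So $\Pi_\tau$ has no $p$-torsion.

The map $\rho$ factors through $H^*(BL_\tau T;F)$. As $LS\to L_\tau T$ is a homomorphism of abelian groups, on classifying spaces it is the product map
$$BS\times B\Pi^\tau\to BS\times B\Pi_\tau.$$
The invariant $\Delta\,dt$ lies in the image of $\rho$, so $Hom(\Pi_\tau,F)\to Hom(\Pi^\tau,F)$ must be onto. The cokernel of $\Pi^\tau\to\Pi_\tau$ is that of $1-\tau$ on $\Pi/\Pi^\tau$, and has order $\delta$. Thus $p\nmid\delta$, which proves (i).

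By Theorem \ref{A}, $H^*(BLK;F)\to\Omega^*$ is now injective. As before, $BLK$ has no $p$-torsion. Neither does its retract $BK$, and (ii) follows by \cite{bo}.

Finally let $p=3$. By (ii), $V$ is unchanged on passing to the universal cover of $K$. In a simply connected factor of type $A_2$ or $G_2$, the six long roots are all congruent mod $3$ to $\pm\alpha$, where $\alpha$ is one of them. Then $\Delta/\alpha^2$ is an anti-invariant polynomial violating (\ref{anti}). This proves (iii).
\end{proof}

\section{Examples}

In this section we treat the simple, simply connected groups at $p=r$ and prove Theorem \ref{C}. Coefficients are in $\F_2$ except in \S\ref{tri}. Proposition \ref{module} gives (c)$\Rightarrow$(b), and (b)$\Rightarrow$(a) is trivial. We prove (d)$\Rightarrow$(c) in \S\ref{su} and \S\ref{e6}, and (a)$\Rightarrow$(d) in \S\ref{sp}.

\subsection{$SU(n)$ with complex conjugation}\label{su}

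The mod $2$ Chern classes are fixed by $\sigma$, and their suspensions generate $H^*(SU(n))$. By Lemma \ref{trans} every class of the fibre extends, so (c) holds.

\subsection{$E_6$ and $Spin(10)$ with the Chevalley involution}\label{e6}

For these groups the nontrivial outer class is represented by a Chevalley involution $\sigma$, which acts on a maximal torus $T$ by inversion. It preserves every connected subgroup containing $T$. In any compact, connected group, two automorphisms that invert maximal tori differ by an inner automorphism. We will reduce the problem to the groups
$$\Gamma_k=U(2)^k/U(1),$$
where $U(1)$ is the diagonal subgroup of scalars and $\sigma$ is complex conjugation.

\begin{lem}\label{gamma}
For $k=2,3$, the $\Gamma_k$-manifold $(\Gamma_k)_\sigma$ has an equivariant fundamental class.
\end{lem}

\begin{proof}
Let $ad_j$ be the adjoint representation on the $j$th copy of $\lie{su}(2)$, and let $D_j$ be the character $\det_j/\det_1$. Put $a_j=w_2(ad_j)$ and $c_j=c_1(D_j)$ mod $2$. The map $H^2(B\Gamma_k)\to H^2(BU(2)^k)$ is injective, so $c_j=a_1+a_j$. Since $Sq^1c_j=0$, the class $b=w_3(ad_j)=Sq^1a_j$ does not depend on $j$. Since $Sq^2b=a_jb$ for every $j$, we obtain
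$$c_jb=0.$$

The twisted action is $A\mapsto gAg^T$ in each factor. Let $Y\subset(\Gamma_k)_\sigma$ be the invariant submanifold of tuples of symmetric matrices. Let $\eta=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. A symmetric unitary matrix has the form $\lambda\zeta\eta$, with $|\lambda|=1$ and $\zeta\in\lie{su}(2)\cap SU(2)$. The pair $(\lambda,\zeta)$ is unique up to a common sign, and $g$ sends it to $(\lambda\det g,\,g\zeta g^{-1})$. Hence $Y$ is the fibre product over
$$Q=\mathbb P(ad_1)\times\dots\times\mathbb P(ad_k)\cong(\R P^2)^k$$
of the circle bundles $Y_j$ of $\ell_1\otimes\ell_j\otimes D_j$, for $2\leq j\leq k$. Here $\ell_j$ is the tautological real line bundle.

Put $x_j=w_1(\ell_j)\in H^1_{\Gamma_k}(Q)$. The projective bundle relation is $x_j(x_j^2+a_j)=b$. The Euler class of $Y_j$ is
$$\epsilon_j=(x_1+x_j)^2+c_j=(x_1^2+a_1)+(x_j^2+a_j).$$
So $x_1x_j\epsilon_j=b(x_1+x_j)$, and therefore
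$$x_1x_j(x_1+x_j)\,\epsilon_j=b(x_1+x_j)^2=b(\epsilon_j+c_j)=b\,\epsilon_j.$$
Thus $\phi_j=x_1x_j(x_1+x_j)+b$ is annihilated by $\epsilon_j$. By the Gysin sequence it is the fibre integral of a class $\tilde\phi_j\in H^4_{\Gamma_k}(Y_j)$. For $k\leq3$ we can form $x_1^{3-k}\prod_j\tilde\phi_j\in H^*_{\Gamma_k}(Y)$. It has degree $3k-1=\dim Y$, and its integral is
$$\int_Qx_1^{3-k}\prod_{j=2}^k(x_1x_j^2+x_1^2x_j)=\int_Qx_1^2\cdots x_k^2=1.$$
Now apply Lemma \ref{formal}(a).
\end{proof}

Let $G$ be $Spin(10)$ or $E_6$. In the first case put $Z=1$. In the second, let $Z$ be the circle centralizing the standard subgroup $Spin(10)$. Define subgroups of maximal rank $J\subset J_1\subset J_2\subset G$ by
\begin{align*}
J_2&=Spin(10)\cdot Z,\\
J_1&=Spin(8)\cdot Spin(2)\cdot Z,\\
J&=Spin(4)\cdot Spin(4)\cdot Spin(2)\cdot Z.
\end{align*}
The complex vector representation and a half-spin representation $\Sigma$ of $Spin(10)$ extend to $J_2$, with $Z$ acting by scalars. For $E_6$ they are summands of the $27$-dimensional representation.

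\begin{lem}\label{ample}
The $G$-manifold $G/J$ has an equivariant fundamental class.
\end{lem}

\begin{proof}
By Lemma \ref{formal}(c) it suffices to treat $G/J_2$, $J_2/J_1$ and $J_1/J$. In each case we find a homogeneous vector bundle with odd Euler number.

The space $G/J_2$ has Euler characteristic $1$ or $27$, so the tangent bundle will do.

The space $J_2/J_1$ is the quadric of complex dimension $8$. On $J_1$ the representation $\Sigma$ splits into two summands of dimension $8$. We compute $c_8$ of one of them by localization at a maximal torus of $Spin(10)$. The weights of $\Sigma$ are $\frac12(\pm x_1\pm\dots\pm x_5)$, with an even number of minus signs. The fixed points are indexed by pairs $(i,\pm)$. At $(i,\pm)$ the bundle has the weights with sign $\pm$ in position $i$, and the tangent Euler class is $\prod_{j\neq i}(x_i^2-x_j^2)$ up to sign.

The integral is a constant, so we may evaluate it at a generic solution of $x_1=0=x_2+\dots+x_5$. There the weights $({+}{+}{+}{+}{+})$ and $({+}{-}{-}{-}{-})$ vanish, so only the fixed point $(1,-)$ contributes. Its weights become $\pm x_2,\dots,\pm x_5$. The integral is therefore $\pm1$.

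The space $J_1/J$ is the Grassmannian of oriented $4$-planes in $\R^8$. Let $U$ be its tautological bundle. Let $U'$ be the bundle given by one of the two real $4$-dimensional summands of a half-spin representation of $Spin(8)$, restricted to $Spin(4)\cdot Spin(4)$. The complexifications of $U$ and $U'$ come from subrepresentations of $\C^{10}$ and $\Sigma$, so they are $J_1$-equivariant. The Euler number of their sum is $\pm\int e(U)^2e(U')^2$.

Projecting two orthonormal vectors of $\R^8$ gives a section of $U\oplus U$. It vanishes transversally along the oriented $4$-planes in $\R^6$, that is, along
$$Spin(6)/Spin(4)\cdot Spin(2)=Gr_2(\C^4).$$
The half-spin representation restricts to the standard representation $\C^4$ of $Spin(6)=SU(4)$. So $U'$ restricts to the tautological sub-bundle or quotient bundle. For both of these $\int c_2^2=1$.
\end{proof}

\begin{prop}
For $G=E_6$ and $G=Spin(10)$, the manifold $G_\sigma$ has an equivariant fundamental class.
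\end{prop}

\begin{proof}
There is a $G$-map $G\times_JJ_\sigma\to G_\sigma$. By Lemmas \ref{formal} and \ref{ample}, it suffices to treat the $J$-manifold $J_\sigma$. We find a $\sigma$-stable normal subgroup $N$ with $J/N\cong\Gamma_k$, $k\leq3$, whose top class extends to $H^*_J(J_\sigma)$. Lemmas \ref{gamma} and \ref{formal}(b) then apply to the bundle $J_\sigma\to(J/N)_\sigma$.

Let $G=E_6$. The root system of $J$ has type $4A_1$. All such subsystems are conjugate, since the roots orthogonal to a given root form a system $A_5$, in which all triples of orthogonal roots are conjugate up to signs. So $J$ is conjugate to
$$\big(SU(2)\times S(U(2)^3)\big)/\{\pm1\}\subset\big(SU(2)\times SU(6)\big)/\{\pm1\}.$$
Let $N$ be the copy of $SU(2)$ in the last $U(2)$. Then
$$J/N=\big(SU(2)\times U(2)^2\big)/\{\pm1\}\cong\Gamma_3.$$
The generator of $H^4(BE_6)=\F_2$ is fixed by $\sigma$, and restricts to a generator on the root subgroup $N$. By Lemma \ref{trans} the top class of $N$ extends.

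Let $G=Spin(10)$. Let $N\cong SU(2)^2$ consist of one factor from each copy of $Spin(4)$. Then
$$J/N=\big(SU(2)^2\times U(1)\big)/\big\langle(-1,-1,1),(-1,1,-1)\big\rangle\cong\Gamma_2.$$
Consider the classes $w_4$ of the two $4$-dimensional summands of $\R^{10}$. They are fixed by $\sigma$, and they restrict to the generators for the two factors of $N$. The product of the classes supplied by Lemma \ref{trans} extends the top class of $N$.
\end{proof}

\subsection{$Spin(2m)$ with a reflection}\label{sp}

Let $G=Spin(n)$ with $n=2m\geq4$, and let $\sigma$ be conjugation by a unit vector in $Pin(n)$. This represents every outer class of order two, up to triality when $n=8$.

We recall two results of Quillen \cite{q}. For a class $\theta_0$ of degree two, put $\theta_{i+1}=Sq^{2^i}\theta_i$, so that $\theta_i$ has degree $2^i+1$.
\begin{itemize}
\item[(Q1)] Let $\theta_0\in H^2(BE)$ be a quadratic form on an elementary abelian $2$-group $E$. Let $h(E)$ be the least codimension of a subspace on which it vanishes. Then $\theta_0,\dots,\theta_{h(E)-1}$ is a regular sequence.
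\item[(Q2)] Take $\theta_0=w_2\in H^2(BSO(n))$. Let $h=m-1$ if $4\mid m$, and $h=m$ otherwise. Then $\theta_0,\dots,\theta_{h-1}$ is regular, and
$$H^*(BG)=\F_2[w_2,\dots,w_n,z]/(\theta_0,\dots,\theta_{h-1}).$$
Here $z$, of degree $2^h$, is the top Stiefel--Whitney class of a real spin representation.
\end{itemize}
For odd $m$ the two half-spin representations have the same underlying real representation. So in that case $\sigma$ acts trivially on $H^*(BG)$.

Let $A$ be the algebra over $\F_2[w_2,\dots,w_n]$ with generators $u_2,\dots,u_n$, of degrees $\deg u_i=i-1$, and relations
\begin{equation}\label{wu}
u_i^2=\sum_{j=1}^{2i-1}u_jw_{2i-1-j}\qquad(2\leq i\leq n).
\end{equation}
Here $u_1=w_0=1$, $w_1=0$, and $u_j=w_j=0$ for $j>n$.

\begin{thm}\label{spin}
\begin{itemize}
\item[(a)] If $m$ is even, there is a ring isomorphism
$$H^*(BL_\sigma G)\cong A[z]/(u_2,\theta_0,\dots,\theta_{h-1}).$$
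This ring is a complete intersection with Poincar\'e series
$$\frac{1-t}{1-t^{2^h}}\,\prod_{i=0}^{h-1}\big(1-t^{2^i+1}\big)\prod_{i=2}^n\frac{1+t^{i-1}}{1-t^i}.$$
\item[(b)] If $m$ is odd, then $B=A/(u_2,\theta_0,\dots,\theta_{m-2})$ is a complete intersection. There is an exact sequence of $H^*(BG)$-modules
$$0\to(B/\theta_{m-1})[z]\to H^*(BL_\sigma G)\to Ann_B(\theta_{m-1})[z]\to0,$$
in which the last term is shifted up in degree by $2^{m-1}$.
\item[(c)] If $m$ is even or $m\geq7$, then in degree $d=\dim G$ we have
$$\dim H^d(BL_\sigma G)<\dim H^d(BLG).$$
\end{itemize}
\end{thm}

Since $Spin(6)=SU(4)$, part (c) completes the proof of Theorem \ref{C}.

We identify $G_\sigma$ with $Pin(n)\setminus Spin(n)$ under conjugation. It is a double cover of $X=O(n)\setminus SO(n)$.

\begin{lem}\label{ringA}
We have $H^*_{SO(n)}(X)=A$, and this ring is free over $H^*(BSO(n))$ on the products of distinct $u_i$. The class of the double cover is $u_2$.
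\end{lem}

\begin{proof}
The standard bundle on $ESO(n)\times_{SO(n)}X$ has a tautological automorphism. Its mapping torus is a vector bundle on the product of this space with $S^1$. Write the Stiefel--Whitney classes of that bundle as $w_i+u_i\iota$, where $\iota$ generates $H^1(S^1)$. Then $u_1=1$, since the automorphism reverses orientation. The classes $u_2,\dots,u_n$ restrict to the usual simple system of generators of $H^*(X)\cong H^*(SO(n))$. Leray--Hirsch gives the basis.

The relations (\ref{wu}) are the coefficients of $\iota$ in the Wu formulas $Sq^{i-1}w_i=\sum_{j<i}w_jw_{2i-1-j}$. They reduce every monomial to a combination of basis elements, so there are no other relations. Finally, $u_2$ is the only nonzero class of degree one.
\end{proof}

Let $E\subset SO(n)$ be the diagonal subgroup, regarded as the group of even subsets of $\{1,\dots,n\}$. Then $H^*(BE)=\F_2[t_1,\dots,t_n]/(\sum t_i)$, and $w_2$ restricts to the quadratic form $c\mapsto|c|/2$. The fixed points of $E$ on $X$ are the diagonal matrices, indexed by the \emph{odd} subsets $v$. At $v$ the total Stiefel--Whitney class in Lemma \ref{ringA} is $\prod_{i\in v}(1+t_i+\iota)\prod_{i\notin v}(1+t_i)$. Hence
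$$u_2|_v=\sum_{i\in v}t_i.$$
This linear form is nonzero, because $v$ is neither empty nor the whole set.

Its kernel $E_v$ is the orthogonal sum of the spaces of even subsets of $v$ and of its complement. It is nondegenerate of dimension $2m-2$. For odd $k$, the Gauss sum of the even subsets of a $k$-element set is $\mathrm{Re}(1+\sqrt{-1})^k$. So their Arf invariant is zero exactly when $k\equiv\pm1$ mod $8$. Adding the two Arf invariants gives
\begin{equation}\label{hv}
h(E_v)=\begin{cases}h&\text{if $m$ is even,}\\ m-1&\text{if $m$ is odd and $|v|\equiv m$ mod $4$,}\\ m&\text{if $m$ is odd and $|v|\not\equiv m$ mod $4$.}\end{cases}
\end{equation}

Put $A_E=H^*_E(X)=H^*(BE)\otimes_{H^*(BSO(n))}A$. This ring is finite and free over both $H^*(BE)$ and $A$. By the localization theorem, the map
\begin{equation}\label{loc}
A_E\to\prod_vH^*(BE)
\end{equation}
becomes an isomorphism after inverting all the $t_i+t_j$, $i\neq j$. By freeness it is injective.

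\begin{lem}\label{reg}
A sequence of homogeneous elements of positive degree in $A_E$ is regular if its restriction to every fixed point is regular. In particular, $u_2,\theta_0,\dots,\theta_{j-1}$ is regular in $A$ whenever $j\leq\min_vh(E_v)$.
\end{lem}

\begin{proof}
The map (\ref{loc}) is finite and injective. By lying over, the Krull dimension of the quotient of $A_E$ by the sequence is the largest of the dimensions of the corresponding quotients of $H^*(BE)$. Since $A_E$ is Cohen--Macaulay, the first claim follows. The second follows from (Q1) and the freeness of $A_E$ over $A$.
\end{proof}

The next lemma is needed only for $Spin(14)$.

\begin{lem}\label{fourteen}
If $m=7$, then $Ann_B(\theta_6)$ is zero in degrees at most $32$.
\end{lem}

\begin{proof}
Put $C=A_E/(u_2,\theta_0,\dots,\theta_4)$ and $C_v=H^*(BE_v)/(\theta_0,\dots,\theta_4)$. Each $t_i+t_j$ is nonzero on $E_v$. Its kernel there has dimension $11$, and contains no totally singular subspace of dimension above $6$. By (Q1) and Lemma \ref{reg}, $t_i+t_j$ is a nonzerodivisor on $C$. So (\ref{loc}) induces an injection $C\to\prod_vC_v$.

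Let $a\in A$ have degree at most $32$, with $a\theta_6\in(u_2,\theta_0,\dots,\theta_5)$. It suffices to show that each image $a_v\in C_v$ is zero.

If $|v|\equiv1$ mod $4$, then $\theta_0,\dots,\theta_6$ is regular on $E_v$ by (\ref{hv}). So $a_v$ is a multiple of $\theta_5$. As $\theta_5$ has degree $33$, we get $a_v=0$.

Let $|v|\equiv3$ mod $4$. Take a pair $\{i,j\}$ contained in $v$ or in its complement, and let $v'$ be the symmetric difference of $v$ and $\{i,j\}$. Then $|v'|\equiv1$ mod $4$. Rotations in the $(i,j)$-plane join $v$ to $v'$ by a path fixed by $\ker(t_i+t_j)$. Since $a_{v'}=0$, it follows that $t_i+t_j$ divides $a_v$. There are at least $2\binom72=42$ such pairs, and they give distinct linear forms on $E_v$.

A totally singular subspace of $E_v$ of dimension $6$ is its own orthogonal complement. It cannot lie in $\ker(t_i+t_j)$, for it would then contain the nonsingular vector $\{i,j\}$. So on the common kernel of two of our forms, which has dimension $10$, the number in (Q1) is at least $5$. Any two of the forms are thus a regular sequence in $C_v$. Hence their full product divides $a_v$. This product has degree at least $42$, so $a_v=0$.
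\end{proof}

\begin{proof}[Proof of Theorem \ref{spin}]
By Lemma \ref{ringA}, Leray--Hirsch and (Q2),
$$M:=H^*_G(X)=A[z]/(\theta_0,\dots,\theta_{h-1}).$$
The Gysin sequence of the double cover $G_\sigma\to X$ is
\begin{equation}\label{gysin}
0\to M/u_2M\to H^*_G(G_\sigma)\to Ann_M(u_2)\to0.
\end{equation}
The first map is a ring homomorphism, and both maps preserve degrees.

If $m$ is even, then $u_2,\theta_0,\dots,\theta_{h-1}$ is regular by (\ref{hv}) and Lemma \ref{reg}. So $Ann_M(u_2)=0$, and (a) follows.

If $m$ is odd, then $u_2,\theta_0,\dots,\theta_{m-2}$ is regular. Thus $u_2$ is a nonzerodivisor on $A/(\theta_0,\dots,\theta_{m-2})$, and so is $\theta_{m-1}$ by (Q2). In this ring, the relation $u_2y=\theta_{m-1}a$ sets up an isomorphism $y\leftrightarrow a$ between $Ann_M(u_2)$ and $Ann_B(\theta_{m-1})[z]$. Here $\deg y=\deg a+2^{m-1}$. This proves (b).

For (c), we first note that $Ann_M(u_2)$ vanishes in degrees at most $d=m(2m-1)$. For even $m$ it is zero. For odd $m\geq9$ we have $2^{m-1}>d$. For $m=7$ it vanishes through degree $96>91=d$, by Lemma \ref{fourteen}. So (\ref{gysin}) gives
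$$\dim H^d(BL_\sigma G)=\dim M^d-\dim M^{d-1}.$$

Now consider the double cover $G_{Ad}\to SO(n)_{Ad}$, with class $u\in M_1:=H^*_G(SO(n)_{Ad})$. By Lemma \ref{trans} and Leray--Hirsch, $M_1$ has the same Poincar\'e series as $M$. The equivariant Thom class of the identity element is a nonzero element of $M_1^d$. It is annihilated by $u$, because $H^1(BG)=0$. The Gysin sequence therefore gives
$$\dim H^d(BLG)\geq\dim M^d-\dim M^{d-1}+1.\qedhere$$
\end{proof}

\begin{rmk}\label{conflict}
For odd $m$, the involution $\sigma$ induces the unstable Adams operation $\psi^{-1}$ on $BG$. In the arXiv version of \cite{gl} that we use, Theorem D asserts a fundamental class for $\psi^q$ on all spin groups and all $2$-adic units $q$. Theorem \ref{spin}(c) and Proposition \ref{module} show that the case $q=-1$, $G=Spin(4k+2)$, $k\geq3$ must be excluded.

Kameko \cite{k} compares $BLG$ with $Spin_n(\F_q)$ for all odd $q$. His proof takes the diagonal subgroup $E$ and the permutations of its coordinates to be defined over the prime field, so it concerns the form $\sum x_i^2$. For $n\equiv2$ and $q\equiv3$ mod $4$ that form is not split, and its group does not correspond to $\psi^q$. Read in this way, his theorem is consistent with ours. Tezuka's conjecture, as stated in \cite{k}, assumes $q\equiv1$ mod $4$ and is not affected.
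\end{rmk}

\subsection{$Spin(8)$ with triality}\label{tri}

\begin{prop}\label{triality}
If $[\sigma]\in Out(Spin(8))$ has order three, there is a ring isomorphism
$$H^*(BL_\sigma Spin(8);\F_3)\cong\F_3[y_4,y_8,y_{12}]/(y_4y_8)\otimes\Lambda(x_3,x_7),$$
where subscripts give degrees.
\end{prop}

\begin{proof}
We have $H^*(BSpin(8);\F_3)=\F_3[p_1,p_2,p_3,e]$, where the $p_i$ are the elementary symmetric functions of $t_1^2,\dots,t_4^2$, and $e=t_1t_2t_3t_4$. The two classes of order three are conjugate in $Out(Spin(8))$. One of them sends $(t_1,t_2,t_3,t_4)$ to
$$\tfrac12(t_1+t_2+t_3+t_4,\ t_1+t_2-t_3-t_4,\ t_1-t_2+t_3-t_4,\ -t_1+t_2+t_3-t_4).$$
Substituting gives
\begin{align*}
\sigma^*p_1&=p_1,&\sigma^*p_2&=\tfrac38p_1^2-\tfrac12p_2-3e,\\
\sigma^*e&=-\tfrac1{16}(p_1^2-4p_2+8e),&\sigma^*p_3&=p_3+\tfrac1{16}p_1(p_1^2-4p_2-8e).
\end{align*}
Modulo $3$, the classes $p_1$ and $p_2$ are fixed, so their suspensions extend to classes $x_3$ and $x_7$. By Lemma \ref{trans}, the other two generators of $H^*(Spin(8);\F_3)$ transgress, up to sign, to $p_2-p_1^2$ and $p_1(p_1^2-p_2+e)$. These form a regular sequence generating the ideal $(p_2-p_1^2,\,p_1e)$. The Serre spectral sequence therefore has
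$$E_\infty=\F_3[p_1,e,p_3]/(p_1e)\otimes\Lambda(x_3,x_7).$$
The first factor is the image of $H^*(BSpin(8);\F_3)$, and classes of odd degree have square zero. So this algebra maps to $H^*(BL_\sigma Spin(8);\F_3)$, and the map is an isomorphism.
\end{proof}

\end{document}
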